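\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lP}{\overline{\mathcal{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\var}{\mathrm{var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Pseudo-Outcomes Are Optimal for Structure-Agnostic Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we ask how well a functional can be estimated when all that is known about its nuisance functions is that black-box estimates are close to them. Sharp answers have been obtained one family of functionals at a time. We give the answer for every problem whose target and nuisance errors are integrals of local quantities over a continuous covariate, without assuming that the target is smooth or linear. We first show that black-box error is exactly equivalent to a hidden variable: every procedure has the same worst-case risk in the two models, at every sample size. We then show that the minimax risk is within universal constants of a two-point modulus, and that the sample average of a single pseudo-outcome attains it up to a factor of eight. A version for unknown error levels is also given. Next, we prove that the one-step estimator is rate optimal for every twice differentiable functional of finitely many regressions, provided no nuisance error is smaller than the square of another. Finally, we derive the minimax rates for time-varying treatments, where the one-step estimator can be suboptimal, and for the value of the optimal treatment rule.
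\end{abstract}

\section{Introduction}

Many estimators in causal inference are built in two steps. Nuisance functions are fitted by a flexible method, and a \textit{pseudo-outcome} computed from these fits is averaged over a second sample \citep{dml}. \citet{bkw} introduced the structure-agnostic model to judge whether the second step can be improved. The fits are given, and the true distribution is restricted only by bounds on their errors. For three functionals, they showed that no improvement in rate is possible. Later work has added further families of functionals, each with its own construction. This leaves a general problem open. For an arbitrary functional and arbitrary error criteria, what is the structure-agnostic minimax risk, and does averaging a pseudo-outcome attain it?

A relevant example is the work of \citet{kko} on high-dimensional treatments. Their upper bounds come from pseudo-outcomes. Their structure-agnostic lower bound perturbs the fits on small cells of the covariate space, and arranges the perturbations so that every hypothesis obeys the model constraints exactly. For their target the two bounds meet. We show that this is no accident. Once arbitrary distributions are allowed as perturbations, the two devices are dual to each other, and they meet for every problem in a very large class.

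\subsection{Our Contributions}

\begin{itemize}
\item In Section~\ref{sec:latent}, we \textit{prove an exact equivalence} between the structure-agnostic model and a model with a hidden variable (Theorem~\ref{thm:equiv}). It holds for every loss, every sample size, and nonconvex constraints such as sparsity.
\item In Section~\ref{sec:minimax}, we \textit{determine the minimax risk} up to universal constants and \textit{show that a pseudo-outcome average attains it} (Theorem~\ref{thm:main}). We also \textit{treat unknown error levels} (Theorem~\ref{thm:adapt}).
\item In Section~\ref{sec:ext}, we \textit{derive explicit rates} for smooth nonlinear functionals (Theorem~\ref{thm:smooth}), time-varying treatments (Theorem~\ref{thm:long}), and optimal treatment rules (Theorem~\ref{thm:value}).
\end{itemize}
Section~\ref{sec:disc} discusses the limits of these results. All proofs are in the appendices.

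\subsection{Related work}

\citet{bkw} treat two quadratic functionals and the expected conditional covariance. \citet{js1} treat average treatment effects. The most general earlier result we know of is that of \citet{js2}, for linear functionals of a regression-type nuisance. \citet{kko} cover a sparse vector of treatment-specific means. In the partially linear model, \citet{jms} show that the usual estimator can be improved for some noise distributions, so a general theorem cannot simply assert its optimality. Our results allow nonlinear, nested and nondifferentiable targets. \citet{bonvini}, \citet{gu} and \citet{hu} study different models, which add smoothness or information about the learner's function class. We do not cover those.

For \textit{linear} functionals on \textit{convex} models, the role of the two-point modulus goes back to \citet{dl}. Near-optimality of sample averages there is due to \citet{jn1} and \citet{pw}. Unions of convex sets are treated by \citet{cl} and \citet{jn2}. The duality arguments in Appendices~\ref{app:main} and~\ref{app:adapt} are versions of those of Polyanskiy and Wu and of Juditsky and Nemirovski, written out so that the model need not be compact. The closest precedent is the compound setting of \citet{pw}, in which each observation has its own parameter and the average cost of the parameters is bounded. Structure-agnostic models are in general not convex and their targets are not linear. Our contribution is the exact reduction that brings them within reach of this duality, together with the rates that follow.

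The reduction uses the purification idea of \citet{dww}. A continuous covariate is used to conceal dependence by \citet{rr} and \citet{sp}, and \citet{js2} also balance perturbations with carefully chosen partitions. The resulting hidden variable model resembles the omitted variable analysis of \citet{ovb}.

\section{Setup \& Notation}

We observe $n$ independent copies of $Z=(X,W)$. Every distribution $P$ considered has a density $p$ with respect to a fixed probability measure $\nu$, whose $X$-marginal $\lambda$ \textit{has no atoms}. One continuous baseline covariate is enough for this. The variable $W$ is arbitrary, and may contain treatments, instruments, later covariates and outcomes. The nuisance estimates, which we call \textit{pilots}, are fixed functions, as they are after conditioning on a training sample.

We write $P\varphi=\int\varphi\,dP$, $\Pn\varphi=n^{-1}\sum_i\varphi(Z_i)$, and $\sd_P(\varphi)$ for the standard deviation. The Le Cam distance and the Hellinger affinity are
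\[
d(P,P')=\Big\{\int\frac{(p-p')^2}{p+p'}\,d\nu\Big\}^{1/2},\qquad \rho(P,P')=\int\sqrt{pp'}\,d\nu .
\]
They satisfy $\rho\ge1-d^2/2$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$ or on the error levels.

\section{Black-Box Error and Hidden Variables}\label{sec:latent}

In this section, we define the class of problems and give the reduction on which everything else rests.

\subsection{Local Problems}

Let $B_1,\dots,B_I$ be a measurable partition of the covariate space. If $\sum_i\one(x\in B_i)p_i(z)$ integrates to one, we call the resulting distribution a \textit{splice} of $P_1,\dots,P_I$.

\begin{definition}
A class of distributions $\cP_0$ and a map $G:\cP_0\to\R^q$ form a \textit{local problem} if
\begin{itemize}
\item[(i)] $\cP_0$ contains every splice of its members, and
\item[(ii)] $G(P)=\int g_P\,d\lambda$ for integrable functions $g_P$, where $g_P=g_{P_i}$ almost everywhere on $B_i$ whenever $P$ is a splice as above.
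\end{itemize}
For $K\subseteq\R^q$, the associated model is $\cP(K)=\{P\in\cP_0:G(P)\in K\}$.
\end{definition}

The definition holds whenever $g_P(x)$, and the restrictions defining $\cP_0$ at $x$, depend only on $x$ and $p(x,\cdot)$. Positivity conditions and sup-norm error bounds are restrictions of this kind. Each coordinate of $G$ can be the mean of \textit{any} integrable function of $X$ and the conditional distribution of $W$ given $X$. This includes treatment effects, the g-formula, mediation formulas, and covariate-averaged bounds. It also includes the squared $L_2(P)$ error of a pilot for any conditional mean, quantile or density given $X$ and other variables. Integral functionals of the density of $X$ are covered too.

The usual structure-agnostic model takes $G=(\psi,c_1,\dots,c_m)$, where $\psi$ is the target and $c_j$ is the squared error of the $j$th pilot, and $K=\R\times\prod_j[0,r_j^2]$. We call $r_1,\dots,r_m$ the \textit{error levels}.

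\subsection{The Latent Model}

Define $\lP(K)$ to be the set of all pairs
\[
(\bar P,\bar G)=\sum_{i=1}^I w_i\,\big(P_i,G(P_i)\big)\qquad\text{with }\bar G\in K,
\]
where $I$ is finite, $P_i\in\cP_0$, and $w$ is a probability vector. The components need not satisfy the constraint individually. One can think of a hidden label that equals $i$ with probability $w_i$. The data follow $\bar P$, while the target and the errors are computed as if the label were an additional covariate.

\begin{theorem}\label{thm:equiv}
Let $(\cP_0,G)$ be a local problem and let $K\subseteq\R^q$ be arbitrary. For every $n$, every procedure $D=D(Z_1,\dots,Z_n)$, and every nonnegative measurable loss $\ell$,
\[
\sup_{P\in\cP(K)}\E_P\,\ell\{D,G(P)\}=\sup_{(\bar P,\bar G)\in\lP(K)}\E_{\bar P}\,\ell(D,\bar G).
\]
\end{theorem}

Thus a guarantee that holds under black-box error automatically holds under hidden confounding with the same error budget. The gain is that $\lP(K)$ is convex when $K$ is, and the target is linear on it.

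The proof hides the label in the fine structure of $X$. We cut the covariate space into many cells and, inside each cell, splice $P_1,\dots,P_I$ at random in the proportions $w_i$. Lyapunov's convexity theorem lets us do this so that $G$ equals $\bar G$ \textit{exactly} for every realization. As long as no two observations share a cell, the sample cannot be told apart from a sample from $\bar P$.

\begin{remark}[Sparse targets]
Since $G$ is preserved exactly, $K$ may require many coordinates of a vector target to vanish. \citet{kko} secure this for treatment-specific means by perturbing only the active treatment levels. Theorem~\ref{thm:equiv} only asks that the inactive coordinates vanish on average over the components.
\end{remark}

\section{Estimation and Minimax Optimality}\label{sec:minimax}

In this section, we characterize the minimax risk for a scalar target and give an estimator that attains it.

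\subsection{Setup \& Model Assumption}

Assume that $(\cP_0,G)$ is local, that the target $\psi$ is the first coordinate of $G$ and is bounded on $\cP_0$, and that $K$ is convex with $\cP(K)$ nonempty. Write $\bar\psi$ for the first coordinate of $\bar G$. Let
\[
R_n^*=\inf_{\widehat\psi}\sup_{P\in\cP(K)}\big[\E_P\{\widehat\psi-\psi(P)\}^2\big]^{1/2},
\]
and let $R_n^{\mathrm{avg}}$ be the same quantity with $\widehat\psi$ restricted to averages $\Pn\varphi$ of bounded functions. The \textit{latent modulus} is
\[
\omega(t)=\sup\big\{\bar\psi-\bar\psi':\ (\bar P,\bar G),(\bar P',\bar G')\in\lP(K),\ d(\bar P,\bar P')\le t\big\}.
\]
In particular, $\omega(0)$ is the largest width of an identified interval in the latent model.

\subsection{Proposed Estimator}

We use $\Pn\varphi$, where the pseudo-outcome $\varphi$ approximately minimizes the convex criterion
\begin{equation}\label{eq:crit}
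\sup_{P\in\cP(K)}|P\varphi-\psi(P)|+n^{-1/2}\sup_{P\in\cP(K)}\sd_P(\varphi)
\end{equation}
over bounded functions. The criterion depends on the pilots and on $K$, but not on the sample.

\subsection{Error Guarantee and Lower Bound}

\begin{theorem}\label{thm:main}
Under the assumptions above, for every $n\ge1$,
\[
\tfrac14\,\omega(n^{-1/2})\ \le\ R_n^*\ \le\ R_n^{\mathrm{avg}}\ \le\ 2\,\omega(n^{-1/2}),
\]
and the last expression also bounds the infimum of \eqref{eq:crit}. Moreover $R_n^*\ge\frac12\omega(0+)$. For a fixed model, both $R_n^*$ and $R_n^{\mathrm{avg}}$ converge to $\frac12\omega(0+)$ as $n\to\infty$.
\end{theorem}

This resolves the problem in the introduction for all local problems. The constants are universal, so the pilots, the error levels, the dimension and the degree of overlap may all change with $n$. No estimator, including higher-order $U$-statistics, improves on the best pseudo-outcome average by more than a factor of eight. In the limit where only nuisance error remains, nothing is gained even in the constant.

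\begin{remark}[A recipe for lower bounds]
The theorem gives
\begin{equation}\label{eq:recipe}
R_n^*\ge\tfrac12|\bar\psi-\bar\psi'|\qquad\text{whenever }(\bar P,\bar G),(\bar P,\bar G')\in\lP(K).
\end{equation}
It suffices to exhibit two finite mixtures with the same distribution for one observation. No bump functions or Hellinger calculations for product mixtures are needed.
\end{remark}

\subsection{Unknown Error Levels}

The pseudo-outcome in \eqref{eq:crit} may depend on the error levels, which are rarely known. The next result says that whatever can be achieved simultaneously over a list of candidate levels can be achieved with pseudo-outcome averages.

\begin{theorem}\label{thm:adapt}
Let $K_1,\dots,K_N$ be convex sets with nonempty models, let $R_1,\dots,R_N\ge0$, and let $0<\alpha<1/2$. Suppose that some estimator $\widetilde\psi$ based on $n$ observations satisfies
\[
P\{|\widetilde\psi-\psi(P)|>R_i\}\le\alpha\qquad\text{for all $i$ and all }P\in\cP(K_i).
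\]
Let $\xi>0$, $0<\beta<1$, and
\[
n'>\frac{2\log(2N/\beta)}{\log[1/\{4\alpha(1-\alpha)\}]}\;n .
\]
Then there are bounded functions $\varphi_{ij}$ such that $\widehat\psi=\min_j\max_i\mathbb P_{n'}\varphi_{ij}$ satisfies
\[
P\{|\widehat\psi-\psi(P)|>R_i+\xi\}\le\beta\qquad\text{for all $i$ and all }P\in\cP(K_i).
\]
\end{theorem}

Here the price is paid in sample size, and the error bounds are kept up to an arbitrarily small $\xi$. For $N=1$ and $\alpha=\beta=0.05$, a single average of $5n$ pseudo-outcomes matches any estimator based on $n$ observations.

\begin{remark}[High-dimensional targets]
For $k$ targets and the maximum norm, apply the theorem to each coordinate with $\beta/k$ in place of $\beta$. Coordinatewise pseudo-outcome averages are then optimal up to a factor of order $\log k$ in sample size.
\end{remark}

\section{Extensions}\label{sec:ext}

In this section, we compute the minimax rate and identify an optimal pseudo-outcome in three settings.

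\subsection{Smooth Functionals}

Let $S(W)\in\R^m$ be bounded, let $\theta(x)=\E\{S(W)\mid X=x\}$, and consider $\psi=\E f\{\theta(X)\}$. The nuisance functions are $\eta(x)\in\R^m$, where $\theta=\Gamma(\eta)$. For example, the mean outcome under treatment has $S=(A,AY)$, $\eta=(\pi,\mu)$, $\Gamma(\pi,\mu)=(\pi,\pi\mu)$ and $f(\theta)=\theta_2/\theta_1$. We assume the following, for some $c>0$.
\begin{itemize}
\item[(i)] (Smoothness) $\Theta\subset\R^m$ is a compact box, $\Gamma$ is a $C^2$ diffeomorphism on a neighborhood of $\Theta$, and $f$ is $C^2$ on a neighborhood of $\Gamma(\Theta)$.
\item[(ii)] (Model) $\cP_0$ consists of the distributions for which $\eta(X)\in\Theta$ and the $\lambda$-density of $X$ lies in $[1/2,2]$. There is an affine map $\theta\mapsto Q_\theta$, from a convex set containing $\Gamma(\Theta)$ to distributions of $W$, with $Q_\theta S=\theta$ and $\lambda\otimes Q_\theta\ll\nu$.
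\item[(iii)] (Pilots) $\widehat\eta(x)\in\Theta$ is at distance at least $c$ from the boundary. The error bounds are $\E\{\eta_j(X)-\widehat\eta_j(X)\}^2\le r_j^2$, with coordinates ordered so that $1\ge r_1\ge\dots\ge r_m>0$.
\end{itemize}
The map in (ii) exists, for instance, when $W$ takes finitely many values and $\theta$ lists their probabilities. With $\widehat\theta=\Gamma(\widehat\eta)$, the one-step pseudo-outcome and its remainder are
\begin{align*}
\widehat\varphi(Z)&=f\{\widehat\theta(X)\}+\nabla f\{\widehat\theta(X)\}^T\{S(W)-\widehat\theta(X)\},\\
\Rem_x(\eta)&=f\{\Gamma(\eta)\}-f\{\widehat\theta(x)\}-\nabla f\{\widehat\theta(x)\}^T\{\Gamma(\eta)-\widehat\theta(x)\}.
\end{align*}
Let $\Theta_j(x)=\{\eta\in\Theta:\eta_i=\widehat\eta_i(x)\text{ for all }i>j\}$, and define
\[
a_{ll}=\int\sup_{\Theta_l(x)}|\Rem_x|\,d\lambda(x),\qquad a_{jl}=\int\sup_{\Theta_j(x)}|\partial_l\Rem_x|\,d\lambda(x)\quad(j<l).
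\]
Call a pair $j\le l$ \textit{active} if $a_{jl}>0$. Let $b(r)$ be the largest product $r_jr_l$ over active pairs, or zero if there are none.

\begin{theorem}\label{thm:smooth}
Assume (i)--(iii), and that $r_j^2\le r_m$ for every active pair $(j,l)$. Then
\[
b(r)\lesssim R_n^*\lesssim b(r)+n^{-1/2},
\]
and the one-step estimator $\Pn\widehat\varphi$ attains the upper bound. If $\var_\lambda f\{\widehat\theta(X)\}\ge c$, then $R_n^*\asymp b(r)+n^{-1/2}$. The constants depend on the pilot only through $c$ and the smallest positive $a_{jl}$.
\end{theorem}

So the one-step estimator is rate optimal for every functional of this form, and its optimal bias is always a product of two error levels or zero. The condition on the levels holds whenever $r_1^2\le r_m$, for example when all levels lie between $n^{-1/2}$ and $n^{-1/4}$. Remark~\ref{rem:fail} shows that one-step estimators can be suboptimal without some such condition.

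\subsection{Time-Varying Treatments}

Let $Z=(L_1,A_1,\dots,L_T,A_T,Y)$ with $X=L_1$, binary $A_t$, and $Y\in[0,1]$. Write $H_t=(L_1,\dots,L_t)$ and $J_t=A_1\cdots A_t$, with $J_0=1$. Define $Q_{T+1}=Y$ and
\[
\pi_t=P(A_t=1\mid H_t,J_{t-1}=1),\qquad Q_t=\E(Q_{t+1}\mid H_t,J_t=1).
\]
The target $\psi=\E Q_1$ is the g-formula of \citet{robins} for always treating. The model requires $\pi_t\ge c$ and
\[
\E J_{t-1}(\widehat Q_t-Q_t)^2\le\epsilon_t^2,\qquad \E J_{t-1}(\widehat\pi_t-\pi_t)^2\le\delta_t^2,
\]
with $\epsilon_t,\delta_t\in(0,1]$. Set $\widehat Q_{T+1}=Y$ and $\epsilon_{T+1}=0$. For $1\le u\le T+1$, define
\[
\varphi_u=\widehat Q_1+\sum_{t<u}\Omega_t(\widehat Q_{t+1}-\widehat Q_t),\qquad \Omega_t=\prod_{s\le t}\frac{A_s}{\widehat\pi_s}.
\]
The choice $u=T+1$ gives the usual doubly robust pseudo-outcome \citep{br,sdr,rrb}. Smaller $u$ stops the correction early.

\begin{theorem}\label{thm:long}
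Suppose the pilots are the nuisance functions of some distribution $\widehat P\ll\nu$, and that $2c\le\widehat\pi_t\le1-2c$. Suppose also that, under $\widehat P$, $\var(\widehat Q_1)\ge v$ and $\var(\widehat Q_{t+1}\mid H_t,J_t=1)\ge v$ for $t\le T$, where $v>0$. Then
\[
R_n^*\asymp n^{-1/2}+\min_{1\le u\le T+1}\Big(\epsilon_u+\sum_{t<u}\delta_t\epsilon_t\Big),
\]
with constants depending only on $T$, $c$ and $v$. The rate is attained by $\Pn\varphi_u$ for a minimizing $u$.
\end{theorem}

If $\min_{u\le T}\epsilon_u\ge\max_t\delta_t\epsilon_t$, the rate is $n^{-1/2}+\sum_t\delta_t\epsilon_t$. In that case the familiar requirement of a small error product at every time point is necessary.

\begin{remark}[Failure of the one-step estimator]\label{rem:fail}
Let $T=2$ and $\sigma=\widehat Q_2-\widehat Q_1$. Alter $\widehat P$ at the second stage so that $\pi_2=\widehat\pi_2(1+\alpha\sigma)$ and $Q_2=\widehat Q_2+\beta\sigma$, where $\alpha$ and $\beta$ are small multiples of $\delta_2$ and $\epsilon_2$. Then $Q_1=\widehat Q_1$, so this distribution is in the model for every $\epsilon_1$. By \eqref{eq:longbias}, the usual estimator has bias at least $v\alpha\beta$. It is therefore suboptimal when $\epsilon_1+n^{-1/2}\ll\delta_2\epsilon_2$.
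\end{remark}

\subsection{Optimal Treatment Rules}

Let $Z=(X,A,Y)$ with binary $A$ and $Y$. Write $\mu_a(x)=\E(Y\mid X=x,A=a)$ and $\pi_a(x)=P(A=a\mid X=x)$. The target is $\psi=\E\max\{\mu_0(X),\mu_1(X)\}$, which is not differentiable. The model requires $\pi_a\ge c$, a $\lambda$-density for $X$ in $[1/2,2]$, and
\[
\E(\widehat\mu_a-\mu_a)^2\le\epsilon^2,\qquad\E(\widehat\pi_a-\pi_a)^2\le\delta^2\qquad(a=0,1).
\]
Here $\nu$ is the product of $\lambda$ and the uniform distribution on $\{0,1\}^2$, and $\widehat\pi_0=1-\widehat\pi_1$. Put $\tau=\mu_1-\mu_0$, $\widehat\tau=\widehat\mu_1-\widehat\mu_0$, and
\[
F(h)=\lambda(|\widehat\tau|\le h),\qquad h_\epsilon=\sup\{h\in(0,1]:h^2F(h)\le\epsilon^2\}.
\]

\begin{theorem}\label{thm:value}
Suppose $\widehat\mu_a,\widehat\pi_a\in[2c,1-2c]$, $n^{-1/2}\le\epsilon\le1$, and $\delta\le1$. Then
\[
R_n^*\asymp n^{-1/2}+\epsilon\delta+\epsilon^2/h_\epsilon,
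\]
with constants depending only on $c$. The rate is attained by the doubly robust estimator of the value of the rule $\one(\widehat\tau>0)$.
\end{theorem}

If $F(h)\asymp h^\kappa$, the last term is of order $\epsilon^{2(1+\kappa)/(2+\kappa)}$. This exponent is known from the upper bounds of \citet{qm} and \citet{lv}, and the theorem shows that no estimator improves on it. For $\kappa=1$, root-$n$ estimation requires $\epsilon\lesssim n^{-3/8}$.

\begin{remark}[Margin conditions on the truth]
When $h_\epsilon<c$, the distributions that give the last term satisfy $|\tau|\ge|\widehat\tau|$ everywhere. That term therefore remains if the truth is assumed to satisfy the same margin bound as the pilot.
\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that, for local problems, structure-agnostic estimation is linear estimation in a model with a hidden variable. A pseudo-outcome average is always minimax up to a universal constant. For smooth functionals of finitely many regressions with comparable error levels, the one-step pseudo-outcome is an optimal choice.

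The results have limits. The covariate must be atomless, and constraints that tie different covariate values together, such as H\"older smoothness, are not local. These are the situations in which higher-order estimators are known to help. Theorems~\ref{thm:main} and~\ref{thm:adapt} obtain pseudo-outcomes from infinite-dimensional convex problems, and we make no claim about computing them in general. For vector targets, Theorem~\ref{thm:equiv} applies to every loss, but we have shown optimality of pseudo-outcome averages only for the maximum norm.

\appendix

\section{Proofs of Upper Bounds}

We use the following minimax theorem.

\begin{lemma}[\citealp{fan}]\label{lem:fan}
Let $\mathcal A$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal B$ be a convex subset of a vector space. If $L:\mathcal A\times\mathcal B\to\R$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_{\mathcal A}\sup_{\mathcal B}L=\sup_{\mathcal B}\min_{\mathcal A}L$.
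\end{lemma}

We take $\mathcal A=\{\varphi:|\varphi|\le B\}$, which is weakly compact in $L_2(\nu)$. The functions $L$ below are convex in $\varphi$. They are norm continuous on $\mathcal A$ by dominated convergence along subsequences, and hence weakly lower semicontinuous.

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main}}\label{app:main}

\subsubsection{Scaling of the Modulus}

Let $s\ge1$. Move two elements of $\lP(K)$ toward their midpoint until their difference is divided by $s$. The sum of the densities is unchanged, so $d(\bar P,\bar P')$ and $\bar\psi-\bar\psi'$ are both divided by $s$. Hence
\begin{equation}\label{eq:scale}
\omega(st)\le s\,\omega(t).
\end{equation}

\subsubsection{Duality}

Fix $a\in(0,1)$ and $t=2/\sqrt n$. For three elements of $\lP(K)$ with distributions $\bar P,\bar P',Q$, let
\[
L=(\bar\psi-\bar P\varphi)-(\bar\psi'-\bar P'\varphi)+t\,\sd_Q(\varphi).
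\]
This is convex in $\varphi$. It is concave in the triple, because $\sd_Q(\varphi)^2=\inf_yQ(\varphi-y)^2$ is concave in $Q$. We claim that for each triple some $\varphi$, bounded by a constant $B$ not depending on the triple, gives
\begin{equation}\label{eq:V}
L\le V:=\frac1{1-a}\,\omega\Big\{(1-a)\sqrt{8/(an)}\Big\}.
\end{equation}
Let $\Delta=\bar\psi-\bar\psi'$. If $\Delta\le0$, take $\varphi=0$. Otherwise, with $q$ the density of $Q$, put
\[
m=(1-a)\frac{\bar p+\bar p'}2+aq,\qquad h=\frac{\bar p-\bar p'}m,\qquad\kappa^2=\int h^2m\,d\nu,
\]
where $h=0$ if $m=0$. Then $|h|\le2/(1-a)$, $(\bar P-\bar P')h=\kappa^2$, and $\sd_Q(h)\le\kappa/\sqrt a$.

\paragraph{Case $\kappa\ge2t/\sqrt a$.} Take $\varphi=2\Delta h/\kappa^2$. Then
\[
L\le\Delta-2\Delta+\frac{2\Delta t}{\kappa\sqrt a}\le0 .
\]
Also $|\varphi|\le a\Delta/\{(1-a)t^2\}$, which is bounded uniformly because $\psi$ is bounded.

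\paragraph{Case $\kappa<2t/\sqrt a$.} Take $\varphi=0$, so that $L=\Delta$. The mixtures $(1-a)\bar P+aQ$ and $(1-a)\bar P'+aQ$ belong to the latent model, and their targets differ by $(1-a)\Delta$. Their densities sum to $2m$, so their Le Cam distance is $(1-a)\kappa/\sqrt2\le(1-a)\sqrt{8/(an)}$. Hence $\Delta\le V$, which proves \eqref{eq:V}.

\subsubsection{Final Rate}

By Lemma~\ref{lem:fan}, one bounded $\varphi$ satisfies $L\le V$ for all triples. That is, the length of the range of $\bar\psi-\bar P\varphi$, plus $t\sup_Q\sd_Q(\varphi)$, is at most $V$. Add a constant to $\varphi$ to center this range at zero. Then \eqref{eq:crit} is at most $V/2$, and \eqref{eq:crit} bounds the root mean squared error of $\Pn\varphi$.

With $a=1/2$, \eqref{eq:scale} gives $V/2=\omega(2/\sqrt n)\le2\omega(1/\sqrt n)$. Letting $n\to\infty$ and then $a\to0$ gives $\limsup_nR_n^{\mathrm{avg}}\le\omega(0+)/2$. \qed

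\subsection{Proof of Theorem~\ref{thm:adapt}}\label{app:adapt}

Fix $i$ and $j$. A \textit{pair} means $(\bar P,\bar G)\in\lP(K_i)$ together with $(\bar P',\bar G')\in\lP(K_j)$. Write $\Delta=\bar\psi-\bar\psi'-R_i-R_j$ and $\rho=\rho(\bar P,\bar P')$, and let
\[
\zeta=\frac{\log[1/\{4\alpha(1-\alpha)\}]}{2n},\qquad \zeta'=\frac{\log(2N/\beta)}{n'}<\zeta .
\]

\subsubsection{Separation}

By Theorem~\ref{thm:equiv}, the guarantee for $\widetilde\psi$ also holds in the latent models. If $\Delta>0$, the event $\{\widetilde\psi\ge\bar\psi-R_i\}$ has probability at least $1-\alpha$ under $\bar P$ and at most $\alpha$ under $\bar P'$. Applying Cauchy--Schwarz on this event and on its complement gives $\rho^n\le2\sqrt{\alpha(1-\alpha)}$. So $\Delta>0$ implies $-\log\rho\ge\zeta$.

We claim that for some $\gamma>0$,
\begin{equation}\label{eq:sep}
\Delta+2\gamma(\log\rho+\zeta')\le\xi\qquad\text{for all pairs.}
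\end{equation}
This is trivial for pairs with $\rho=0$, so assume some pair has $\rho>0$. Since $\rho$ is concave in the pair, the set
\[
\mathcal C=\{(x,y)\in\R^2:x\le\Delta\text{ and }y\ge-\log\rho\text{ for some pair}\}
\]
is convex. It does not meet the open quadrant $\{x>0,\ y<\zeta\}$. Hence there are $k_1,k_2\ge0$, not both zero, with $k_1x\le k_2(y-\zeta)$ on $\mathcal C$. If both are positive, take $\gamma=k_2/(2k_1)$. If $k_2=0$, then $\Delta\le0$ whenever $\rho>0$, and we take $\gamma=\xi/(2\zeta')$. If $k_1=0$, then $\log\rho+\zeta'\le\zeta'-\zeta<0$ for all pairs, and a large $\gamma$ works because $\Delta$ is bounded.

\subsubsection{Duality}

Let
\[
L=\Delta+\gamma\log\bar Pe^{-\varphi/\gamma}+\gamma\log\bar P'e^{\varphi/\gamma}+2\gamma\zeta' .
\]
This is convex in $\varphi$ and concave in the pair. For a given pair, let $\varphi/\gamma$ be $\frac12\log(\bar p/\bar p')$ clipped to $[-B,B]$. Both expectations are then at most $\rho+e^{-B}$.

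If $\rho\ge e^{-B/2}$, then $\log(\rho+e^{-B})\le\log\rho+e^{-B/2}$. Otherwise $\log(\rho+e^{-B})\le\log2-B/2$. By \eqref{eq:sep} and boundedness of $\Delta$, a large enough $B$ therefore gives $L\le2\xi$ for every pair with its own $\varphi$. Lemma~\ref{lem:fan} yields one bounded $\varphi_{ij}$ with $L\le2\xi$ for all pairs. After adding a constant to it, we have both
\begin{align*}
\bar\psi+\gamma\log\bar Pe^{-\varphi_{ij}/\gamma}+\gamma\zeta'&\le R_i+\xi\quad\text{on }\lP(K_i),\\
-\bar\psi'+\gamma\log\bar P'e^{\varphi_{ij}/\gamma}+\gamma\zeta'&\le R_j+\xi\quad\text{on }\lP(K_j).
\end{align*}

\subsubsection{Final Rate}

By Chernoff's bound, $P\{\mathbb P_{n'}\varphi_{ij}<\psi(P)-R_i-\xi\}\le e^{-n'\zeta'}$ on $\cP(K_i)$. Likewise $P\{\mathbb P_{n'}\varphi_{ij}>\psi(P)+R_j+\xi\}\le e^{-n'\zeta'}$ on $\cP(K_j)$. Now let $P\in\cP(K_l)$. We always have
\[
\min_j\mathbb P_{n'}\varphi_{lj}\le\widehat\psi\le\max_i\mathbb P_{n'}\varphi_{il}.
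\]
A union bound over these $2N$ averages gives failure probability at most $2Ne^{-n'\zeta'}=\beta$. \qed

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:smooth}}

The function $\widehat\varphi$ is bounded, and $\psi(P)-P\widehat\varphi=\E\,\Rem_X\{\eta(X)\}$. The remainder has uniformly bounded second derivatives, and it vanishes together with its gradient at $\widehat\eta(x)$. Write $e=\eta-\widehat\eta(x)$. Let $\eta^{(j)}$ be $\eta$ with the coordinates above $j$ replaced by those of $\widehat\eta(x)$, so that $\eta^{(0)}=\widehat\eta(x)$. The statements below hold for almost every $x$.

If $(m,m)$ is inactive, the remainder is zero. Otherwise let $l_0$ be the smallest $l$ with $(l,l)$ active. Then $(l,l)$ is active for all $l\ge l_0$, and $\Rem_x(\eta^{(l_0-1)})=0$. Taylor's theorem gives
\[
\Rem_x(\eta)=\sum_{l\ge l_0}e_l\,\partial_l\Rem_x(\eta^{(l_0-1)})+O\Big(\sum_{l\ge l_0}e_l^2\Big).
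\]
For $l\ge l_0$, let $j$ be the largest index in $\{0,\dots,l_0-1\}$ such that $j=0$ or $(j,l)$ is inactive. Then $\partial_l\Rem_x(\eta^{(j)})=0$, and so
\[
|\partial_l\Rem_x(\eta^{(l_0-1)})|\lesssim\sum_{j<i<l_0}|e_i| .
\]
Every pair $(i,l)$ in this sum is active. Thus $|\Rem_x(\eta)|\lesssim\sum|e_i||e_l|$, summed over active pairs. Cauchy--Schwarz bounds the bias by a multiple of $b(r)$. \qed

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:long}}

Let $e_t=\widehat Q_t-Q_t$ and $\Omega_0=1$. Since $\E\,\Omega_t(Q_{t+1}-Q_t)=0$, summation by parts gives
\begin{align}
P\varphi_u-\psi&=\E\Big\{e_1+\sum_{t<u}\Omega_t(e_{t+1}-e_t)\Big\}\notag\\
&=\sum_{t<u}\E\Big\{\Omega_{t-1}\Big(1-\frac{\pi_t}{\widehat\pi_t}\Big)e_t\Big\}+\E(\Omega_{u-1}e_u).\label{eq:longbias}
\end{align}
We have $0\le\Omega_t\le(2c)^{-t}J_t$. So the bias is at most a constant times $\epsilon_u+\sum_{t<u}\delta_t\epsilon_t$, and $\varphi_u$ is bounded by a constant. \qed

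\subsection{Proof of the Upper Bound in Theorem~\ref{thm:value}}

Let $\hat a=\one\{\widehat\tau(X)>0\}$, and decompose
\begin{equation}\label{eq:value}
\psi=\E\mu_{\hat a}+\E(\mu_{1-\hat a}-\mu_{\hat a})_+ .
\end{equation}
The pseudo-outcome $\widehat\mu_{\hat a}+\one(A=\hat a)(Y-\widehat\mu_{\hat a})/\widehat\pi_{\hat a}$ is bounded. Its bias for the first term is
\[
\E\{(\pi_{\hat a}/\widehat\pi_{\hat a}-1)(\mu_{\hat a}-\widehat\mu_{\hat a})\}=O(\epsilon\delta).
\]
For the second term, for any $h>0$,
\[
(\mu_{1-\hat a}-\mu_{\hat a})_+\le(|\tau-\widehat\tau|-|\widehat\tau|)_+\le(\tau-\widehat\tau)^2/h+h\,\one(|\widehat\tau|\le h).
\]
For $h<h_\epsilon$, the expectation is at most $4\epsilon^2/h+2hF(h)\le6\epsilon^2/h$. Let $h\uparrow h_\epsilon$. \qed

\section{Proofs of Lower Bounds}

\subsection{Proof of Theorem~\ref{thm:equiv}}

The left side is at most the right side, by taking $I=1$. For the converse, fix $(\bar P,\bar G)=\sum_iw_i(P_i,G(P_i))$ in $\lP(K)$. We use the following result.

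\begin{lemma}[\citealp{lyap}]\label{lem:lyap}
If $M$ is an atomless finite measure with values in a Euclidean space, then every measurable set $B$ has a measurable subset $B'$ with $M(B')=M(B)/2$.
\end{lemma}

\subsubsection{Construction}

Let $\mathcal X$ be the covariate space. Let $M(B)$ be the vector that lists $P_i(X\in B)$ and $\int_Bg_{P_i}\,d\lambda$ for all $i$. It is absolutely continuous with respect to $\lambda$, so it is atomless.

Halve $\mathcal X$ by Lemma~\ref{lem:lyap}, halve each part, and continue. This assigns a binary sequence to each $x$. On cylinder sets, the image of $M$ equals $M(\mathcal X)$ times the fair coin measure, so the two agree on all Borel sets. Let $U(x)\in[0,1)$ be the number with this binary expansion, modulo one. Then
\begin{equation}\label{eq:U}
M(U\in E)=|E|\,M(\mathcal X)\qquad\text{for all Borel }E\subseteq[0,1),
\end{equation}
where $|E|$ is Lebesgue measure.

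Fix an integer $N$, and define cells $C_j=\{j-1\le NU<j\}$ for $j\le N$. Split $[0,1)$ into intervals $E_1,\dots,E_I$ of lengths $w_1,\dots,w_I$. For $u\in[0,1)^N$, let
\[
B_i(u)=\bigcup_{j=1}^N\big\{x\in C_j:\ (NU(x)+u_j)\bmod1\in E_i\big\},\qquad p_u(z)=\sum_i\one\{x\in B_i(u)\}\,p_i(z).
\]
The prior makes $u_1,\dots,u_N$ independent and uniform.

\subsubsection{Value of the Functional}

By \eqref{eq:U}, $M\{B_i(u)\cap C_j\}=w_iM(\mathcal X)/N$. Hence $p_u$ gives mass $1/N$ to each cell. So it is a probability density, and $P_u\in\cP_0$ because it is a splice. By locality,
\[
G(P_u)=\sum_i\int_{B_i(u)}g_{P_i}\,d\lambda=\sum_iw_iG(P_i)=\bar G .
\]
Thus $P_u\in\cP(K)$ for every $u$.

\subsubsection{Distributional Distance}

For fixed $z$ with $x\in C_j$, the value $p_u(z)$ depends only on $u_j$, and its prior mean is $\bar p(z)$. If $x_1,\dots,x_n$ lie in different cells, independence gives
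\[
\E_u\prod_{l=1}^np_u(z_l)=\prod_{l=1}^n\bar p(z_l).
\]
So $\E_uP_u^{\otimes n}$ and $\bar P^{\otimes n}$ agree on the event that no two observations share a cell. The complement has probability at most $n^2/(2N)$ under both. Their total variation distance is therefore at most $n^2/(2N)$.

\subsubsection{Final Result}

For every $b>0$,
\[
\E_{\bar P}\min\{\ell(D,\bar G),b\}\le\E_u\E_{P_u}\ell\{D,G(P_u)\}+\frac{bn^2}{2N}\le\sup_{P\in\cP(K)}\E_P\,\ell\{D,G(P)\}+\frac{bn^2}{2N}.
\]
Let $N\to\infty$ and then $b\to\infty$. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:main}}

By Theorem~\ref{thm:equiv}, we may work in the latent model. Take two of its elements with $d(\bar P,\bar P')\le t\le1$ and $\Delta=\bar\psi-\bar\psi'\ge0$. Let $f$ and $f'$ be their $n$-sample densities. For any estimator,
\[
\int\big\{f(\widehat\psi-\bar\psi)^2+f'(\widehat\psi-\bar\psi')^2\big\}\ge\Delta^2\int\frac{ff'}{f+f'}\ge\frac{\Delta^2}2\,\rho(\bar P,\bar P')^{2n}.
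\]
The first step minimizes pointwise over $\widehat\psi$, and the second is Cauchy--Schwarz. Therefore
\[
R_n^*\ge\tfrac12(1-t^2/2)^n\,\omega(t).
\]
Taking $t=n^{-1/2}$ gives $\omega(n^{-1/2})/4$, and letting $t\downarrow0$ gives $\omega(0+)/2$. \qed

\paragraph{The parametric term.} Suppose $\widehat P$ has zero pilot error and $\psi(\widehat P)=\E g(X)$, where $g$ is determined by the conditional distribution of $W$ given $X$. Suppose $|g-\E g|\le M$. Multiply $\widehat p$ by $1+(g-\E g)/(2M\sqrt n)$. The conditional distribution is unchanged, the Le Cam distance is at most $n^{-1/2}$, and $\psi$ increases by $\var(g)/(2M\sqrt n)$. By Theorem~\ref{thm:main}, this gives the term $n^{-1/2}$ in Theorems~\ref{thm:smooth} and~\ref{thm:long}.

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:smooth}}

\subsubsection{Construction}

All components have $X\sim\lambda$, and $W$ given $X=x$ has distribution $Q_{\theta(x)}$ for some function $\theta$. Let $\widehat P$ correspond to $\widehat\theta$. Given a measurable $\eta^\circ(x)\in\Theta$ and a small $w>0$, we mix
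\[
\theta^\circ=\Gamma(\eta^\circ)\ \text{ with weight }w,\qquad \widehat\theta-\frac w{1-w}(\theta^\circ-\widehat\theta)\ \text{ with weight }1-w .
\]
The second component absorbs the perturbation, as the last treatment level does in \citet{kko}. By (i) and (iii), it corresponds to a value of $\eta$ in $\Theta$ within $O(w)$ of $\widehat\eta$. Since $Q_\theta$ is affine, the mixture has distribution $\widehat P$. Its $i$th squared error and its target are
\begin{equation}\label{eq:mix}
w\int(\eta_i^\circ-\widehat\eta_i)^2d\lambda+O(w^2)\qquad\text{and}\qquad\psi(\widehat P)+w\int\Rem_x\{\eta^\circ(x)\}\,d\lambda+O(w^2).
\end{equation}

Fix an active pair $(j,l)$, and set $w=c_0r_j^2$ for a small constant $c_0$. Then $w^2\le c_0^2r_m^2$. So for small $c_0$, every $\eta^\circ(x)\in\Theta_j(x)$ gives a mixture whose $i$th squared error is at most $r_i^2/2$, for all $i$. The near-maximizers used below can be chosen measurably, by drawing their first $j$ coordinates from a countable dense set.

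\subsubsection{Functional Separation}

\paragraph{Case $j=l$.} Use two choices of $\eta^\circ(x)\in\Theta_l(x)$, one nearly maximizing and one nearly minimizing $\Rem_x$. Since $\Rem_x$ takes the value zero on this set, the two integrals in \eqref{eq:mix} can be made to differ by at least $a_{ll}/2$. The targets then differ by at least $wa_{ll}/2-O(w^2)\gtrsim r_l^2$.

\paragraph{Case $j<l$.} Choose $\eta^\circ(x)\in\Theta_j(x)$ with $\int|\partial_l\Rem_x\{\eta^\circ(x)\}|\,d\lambda\ge a_{jl}/2$. For the second mixture, move coordinate $l$ of $\eta^\circ(x)$ by $t=t_0r_l/r_j$, in the direction of the sign of this derivative. Here $t_0\le\min(c,1/2)$ is a small constant. The new point is in $\Theta$, and the added squared error is $wt^2=c_0t_0^2r_l^2\le r_l^2/2$. The targets differ by at least
\[
w\{ta_{jl}/2-O(t^2)\}-O(w^2).
\]
Now $wt=c_0t_0r_jr_l$ and $w^2\le c_0^2r_j^2r_m\le c_0^2r_jr_l$. Choosing $t_0$ small and then $c_0$ small makes the difference at least a constant times $r_jr_l$.

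In both cases the two mixtures have the same distribution, so \eqref{eq:recipe} gives $R_n^*\gtrsim b(r)$. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:long}}

\subsubsection{Construction}

Fix $s\le T$, and let $m_s=\min(\delta_s\epsilon_s,\epsilon_1,\dots,\epsilon_s)$. For a small constant $c_0$, set $\beta=c_0\epsilon_s$ and $\alpha=c_0m_s/\epsilon_s\le c_0\delta_s$. Let $\sigma=1$ if $s=1$, and $\sigma=\widehat Q_s-\widehat Q_{s-1}$ otherwise. Let
\[
\chi=\frac{\widehat Q_{s+1}-\widehat Q_s}{\var_{\widehat P}(\widehat Q_{s+1}\mid H_s,J_s=1)} .
\]
Then $|\sigma|\le1$ and $|\chi|\le1/v$. Given $H_s$ and $J_s=1$, the variable $\chi$ has mean zero and $\chi\widehat Q_{s+1}$ has mean one under $\widehat P$. Define
\[
\frac{dP_\pm}{d\widehat P}=1\pm J_{s-1}\,\sigma\Big(\alpha\frac{A_s-\widehat\pi_s}{1-\widehat\pi_s}+\beta A_s\chi\Big).
\]
For small $c_0$ these are probability distributions, and their average is $\widehat P$. They differ from $\widehat P$ only in the conditional distributions of $A_s$ and of the variable that follows it. A direct calculation gives
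\[
\pi_s=\widehat\pi_s(1\pm\alpha\sigma),\qquad Q_s-\widehat Q_s=\frac{\pm\beta\sigma}{1\pm\alpha\sigma}=\pm\beta\sigma-\frac{\alpha\beta\sigma^2}{1\pm\alpha\sigma}.
\]
So positivity and the error bounds at time $s$ hold. The other propensities and the later regressions equal their pilots. For $t<s$, the difference $Q_t-\widehat Q_t$ is an iterated conditional mean of $Q_s-\widehat Q_s$. The term $\pm\beta\sigma$ has conditional mean zero given $H_{s-1}$ and $J_{s-1}=1$. Hence $|Q_t-\widehat Q_t|\le2\alpha\beta\le m_s\le\epsilon_t$, and both $P_\pm$ are in the model.

\subsubsection{Functional Separation}

The average of $Q_s-\widehat Q_s$ over the two signs is $-\alpha\beta\sigma^2/(1-\alpha^2\sigma^2)$. The conditional mean of $\sigma^2$ is at least $v$. So the equal mixture of $P_+$ and $P_-$ has target at most $\psi(\widehat P)-v\alpha\beta$. Comparing it with $\widehat P$ in \eqref{eq:recipe} gives $R_n^*\ge vc_0^2m_s/2$.

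\subsubsection{Final Minimax Lower Bound}

Let $M=\max_sm_s$, and let $u\le T+1$ be the first index with $\epsilon_u\le M$. For $t<u$, all of $\epsilon_1,\dots,\epsilon_t$ exceed $M$, so $m_t\le M$ forces $\delta_t\epsilon_t\le M$. Therefore
\[
\epsilon_u+\sum_{t<u}\delta_t\epsilon_t\le(T+1)M\lesssim R_n^* .
\]
Together with the parametric term, this proves the claim. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:value}}

All components have $X\sim\lambda$. Let $\widehat P$ be the distribution given by the pilots, and note that $c\le1/4$. Under $\widehat P$, the second term of \eqref{eq:value} is zero. We compare each mixture below with $\widehat P$ through \eqref{eq:recipe}.

\subsubsection{The Term $\epsilon^2/h_\epsilon$}

Suppose every component has propensity $\widehat\pi$, and the regressions average to $\widehat\mu_a$. Then the mixture has distribution $\widehat P$. Its target exceeds $\psi(\widehat P)$ by the average of the second term of \eqref{eq:value}.

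\paragraph{Case $h_\epsilon<c$.} Take $h\in(h_\epsilon,c]$ and $w=\epsilon^2/\{4h^2F(h)\}<1$. Give weight $w/2$ to each of the two components with
\[
\mu_0=\widehat\mu_0,\qquad\mu_1=\widehat\mu_1\pm2h\,\one(|\widehat\tau|\le h),
\]
and weight $1-w$ to $\widehat P$. The squared error of $\widehat\mu_1$ is $\epsilon^2$. Wherever $|\widehat\tau|\le h$, one of the two signs gives $\mu_{1-\hat a}-\mu_{\hat a}\ge h$. So the target increases by at least $whF(h)/2=\epsilon^2/(8h)$. Let $h\downarrow h_\epsilon$.

\paragraph{Case $h_\epsilon\ge c$.} Give weight $w=c\epsilon^2$ to the component with $(\mu^\circ_{\hat a},\mu^\circ_{1-\hat a})=(0,1)$. Give the remaining weight to the component with regressions $\widehat\mu_a-w(\mu_a^\circ-\widehat\mu_a)/(1-w)$, which lie in $[0,1]$. The squared errors are at most $w/(1-w)\le\epsilon^2$. The target increases by at least $w\ge c^2\epsilon^2/h_\epsilon$.

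\subsubsection{The Term $\epsilon\delta$}

Let $\alpha=c\delta$ and $\beta=c\epsilon/2$. Mix with equal weights the two components
\[
\pi_{\hat a}=\widehat\pi_{\hat a}(1\pm\alpha),\qquad\mu_{\hat a}=\widehat\mu_{\hat a}\mp\frac\beta{1\pm\alpha},\qquad\mu_{1-\hat a}=\widehat\mu_{1-\hat a}.
\]
Both are in the model. The conditional probabilities of $(A,Y)$ are affine in the sign, so the mixture has distribution $\widehat P$. The first term of \eqref{eq:value} increases by $\alpha\beta/(1-\alpha^2)$ on average, and the second term is nonnegative. Hence $R_n^*\gtrsim\epsilon\delta$.

\subsubsection{The Parametric Term}

Add $cn^{-1/2}\le\epsilon$ to both regressions of $\widehat P$. This raises $\psi$ by $cn^{-1/2}$, at Le Cam distance $O(n^{-1/2})$. By \eqref{eq:scale} and Theorem~\ref{thm:main}, $R_n^*\gtrsim n^{-1/2}$. Combining the three terms proves the theorem. \qed

\end{document}
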